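\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sE}{\mathcal E}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sR}{\mathcal R}
\newcommand{\sK}{\mathcal K}
\newcommand{\sV}{\mathcal V}
\newcommand{\kA}{\boldsymbol A}
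\newcommand{\kB}{\boldsymbol B}
\newcommand{\kZ}{\boldsymbol Z}
\newcommand{\sinf}{\mathcal S^\infty}
\newcommand{\linf}{L^\infty}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\ii}{\mathsf i}
\newcommand{\load}{\mathrm{load}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Undecidability for Quadratic BSDE Systems]{Matrix-valued Stochastic Exponentials and the Undecidability of Global Solvability for Quadratic BSDE Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which quadratic BSDE systems have a bounded solution for every bounded terminal condition, and prove that these systems admit no effective characterization. In fixed, sufficiently large dimensions, no algorithm decides the property, even when the components of the driver are quadratic forms in $z$ with constant integer coefficients. The globally solvable drivers do not form a semialgebraic set, and no recursively enumerable list of sufficient conditions covers them. The systems we construct consist of one Cole--Hopf equation and a linear system with bmo coefficients, so the difficulty lies entirely in the reverse H\"older inequality for a matrix-valued stochastic exponential. We also show that a cone of matrices guarantees this inequality for all bmo coefficients if and only if it is simultaneously triangularizable over $\R$.
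\end{abstract}

\maketitle

\section{Introduction}

Let $\kB$ be a $d$-dimensional Brownian motion on a probability space $(\Omega,\sF,\bP)$, and let $T>0$. We write $\sQ_{n,d}$ for the finite-dimensional space of maps $f:(\R^d)^n\to\R^n$ whose components are quadratic forms. Each $f\in\sQ_{n,d}$ defines a BSDE system
\begin{equation}\label{bsde}
Y=\xi+\int_\cdot^T f(\kZ)\,dt-\int_\cdot^T\kZ\,d\kB .
\end{equation}
We call $f$ \emph{globally solvable} if \eqref{bsde} has a solution with bounded $Y$ whenever $\xi$ is bounded. For $n=1$ every $f$ has this property \cite{Kob00}. Quadratic systems appear in Peng's list of open problems \cite{Pen99}. They can be solved for small $\xi$ \cite{Tev08}, but Frei and dos Reis \cite{FdR11} found a driver with $n=2$ which is not globally solvable.

Since then, a central task has been to identify the structure which makes a quadratic system solvable. Sufficient conditions include projectable drivers \cite{CN15}, diagonal drivers \cite{HT16}, triangular drivers \cite{Luo20,JZ22}, quadratic-linear and unidirectional drivers \cite{Jac23}, interactively quadratic drivers \cite{FHT25,FHT26}, and, for Markovian data, the conditions of \cite{XZ18}. Wang \cite{Wan26} recently settled a two-parameter family in $\sQ_{2,1}$: all of its members are globally solvable, and uniqueness for all bounded data holds exactly on a hyperbola.

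Several of these results rest on the linear equation
\begin{equation}\label{lin}
Y=\xi+\int_\cdot^T\kA\kZ\,dt-\int_\cdot^T\kZ\,d\kB,\qquad \kA\in\bmo .
\end{equation}
Building on \cite{DT10} and \cite{HR19}, Jackson \cite{Jac23} proved that well-posedness of \eqref{lin} is equivalent to the martingale property and a reverse H\"older inequality for the matrix exponential $S$ of $\int\kA\,d\kB$. He also gave structural conditions on $\kA$ which ensure both. For \eqref{bsde} and for \eqref{lin}, one would like to replace the growing list of sufficient conditions by a necessary and sufficient one. We do this for the linear equation, and prove that it cannot be done effectively for the quadratic one.

\subsection{Our results}

\subsubsection{Global solvability is undecidable}

Our main result is Theorem \ref{thm:main}. For every recursively enumerable set $K\subset\N$, it provides dimensions $n,d$ and a curve $k\mapsto f_k\in\sQ_{n,d}$, whose coordinates are polynomials with integer coefficients, such that for $k\in\N$
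\begin{equation}\label{equiv}
f_k\text{ is globally solvable}\iff k\notin K .
\end{equation}
When $k\notin K$ the bounded solution is also unique, lies in $\sinf\times\bmo$, and satisfies an a-priori estimate. The conclusions below are therefore the same whether one asks for existence or for well-posedness. In all sufficiently large fixed dimensions (Corollary \ref{cor:main}):
\begin{itemize}
\item No algorithm decides whether a driver with integer coefficients is globally solvable. Indeed, every recursively enumerable family of sufficient conditions misses a globally well-posed driver.
\item Global solvability cannot be expressed by finitely many polynomial equations and inequalities in the coefficients of $f$, or by any formula of an o-minimal structure.
\item If ZFC is consistent, there is a globally well-posed driver with integer coefficients whose global solvability cannot be proved in ZFC.
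\end{itemize}
The drivers have no dependence on $t$, $\omega$ or $y$ and no lower-order terms. There is thus no variable coefficient in which an undecidable problem could be placed directly.

The dimensions we obtain are large, and we do not compute them. The theorem leaves open whether there is a criterion for $d=1$, or for drivers which depend on $\kZ$ only through the inner products $\kZ^i\cdot\kZ^j$. The role of the regularity of $\xi$ is discussed in Remark \ref{rmk:smooth}.

\subsubsection{Structural conditions for the linear equation}

The structural conditions of \cite{Jac23} require $\kA$ to take values in a fixed cone. Theorem \ref{thm:cone} shows that a cone guarantees the reverse H\"older inequality, or just the existence of bounded solutions to \eqref{lin}, if and only if its matrices are triangular in a common real basis. The coefficient $\kA$ which arises from a quadratic system is not an arbitrary bmo process, however, and may be well behaved without being triangular (Example \ref{ex:rot}). The main theorem exploits this difference.

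\subsubsection{The method, and related work}

Our systems consist of a scalar equation with driver $|z|^2$ and a linear equation \eqref{lin} whose coefficient is a linear function of $z$. Choosing the terminal condition of the scalar equation amounts to choosing the process $z$. Solvability then depends on whether some choice makes $S$ grow faster than $\exp(\frac12\int|z|^2dt)$.

We design the linear part so that this critical rate is attained, up to a small correction, when $z$ reports the current direction of a row of $S$. An inaccurate report lowers the rate by the square of the error. Under accurate reports the noise only rotates complex coordinates, and their moduli follow a switched ordinary differential equation of our choice. We choose one which searches for a zero of a Diophantine equation. The critical rate can be exceeded exactly when a zero exists.

The growth of $S$ under random rotations is \'Emery's observation \cite{Eme84}. The gluing argument of Lemma \ref{lem:glue} adapts the nonexistence example in \cite{Jac23}. Lemma \ref{lem:rich} is a version of Richardson's encoding of Diophantine equations by sines \cite{Ric68,Lac03}, and Hilbert's tenth problem was applied to products of matrix exponentials in \cite{OPSW19}. The closest analogues of our conclusions concern deterministic stability. Arnold \cite{Arn70} and Kozyakin \cite{Koz90} proved results of algebraic unsolvability, and boundedness of switched linear systems is undecidable in discrete time \cite{BT00} and in continuous time \cite{USw26}. Those results do not apply directly to $S$, since it has no drift and its control may react to the noise. We know of no earlier undecidability result for the solvability of BSDEs.

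\subsection{Structure of the paper}

We finish the introduction with notation and the results we quote. Section \ref{sec:struct} treats the linear equation. Section \ref{sec:cascade} gives one condition for well-posedness and one for nonexistence in a class of quadratic systems. Section \ref{sec:dioph} turns a Diophantine equation into a switched system, and Section \ref{sec:sim} turns the switched system into a stochastic exponential. The main theorem and its consequences are in Section \ref{sec:main}.

\subsection{Notations and Preliminaries}

\subsubsection{Processes and solutions}

We use the augmented filtration $(\sF_t)$ of $\kB$, write $\bE_\tau$ for conditional expectation given $\sF_\tau$, and include $0$ in $\N$. The space $\sinf$ consists of bounded continuous adapted processes. A progressively measurable process $z$ is in $\bmo$ if
\[
\norm{z}_{\bmo}^2=\sup_\tau\Big\lVert\bE_\tau\int_\tau^T|z|^2dt\Big\rVert_{\linf}<\infty ,
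\]
where $\tau$ ranges over stopping times. A \emph{bounded solution} of a BSDE is a solution with $Y\in\sinf$ and $\int_0^T|\kZ|^2dt<\infty$ a.s.

\begin{definition}
A driver $f\in\sQ_{n,d}$ is \textbf{globally solvable} if \eqref{bsde} has a bounded solution for each $\xi\in\linf(\sF_T;\R^n)$. It is \textbf{globally well-posed} if, in addition, the bounded solution is unique, $\kZ\in\bmo$, and $\norm{Y}_{\sinf}$ is bounded in terms of $f$ and $\norm{\xi}_{\linf}$.
\end{definition}

Both properties are unchanged when $f$ is multiplied by a constant $\mu\ne0$, as one sees by dividing $(\xi,Y,\kZ)$ by $\mu$.

\subsubsection{Stochastic exponentials}

In \eqref{lin} we write $\kA=(A_1,\dots,A_d)$ with $A_l\in\R^{n\times n}$ and $\kZ=(Z_1,\dots,Z_d)$ with $Z_l\in\R^n$, so that $\kA\kZ=\sum_lA_lZ_l$. The exponential $S$ solves $dS=\sum_lSA_l\,dB^l$ with $S_0=I$, and is invertible at all times. It satisfies $(\mathrm R_p)$ if
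\[
\mathrm R_p(S)=\sup_\tau\norm{\bE_\tau|S_\tau^{-1}S_T|^p}_{\linf}<\infty .
\]
For $v_0\in\R^n$ we call $v=S^Tv_0$ the \emph{adjoint state}. It solves
\begin{equation}\label{adj}
dv=\sum_lA_l^Tv\,dB^l .
\end{equation}
By It\^o's formula, $\ip{v}{Y}$ is a local martingale for every solution of \eqref{lin}.

\begin{theorem}[{\cite[Sections 3--5]{Jac23}; see also \cite{JZ22}}]\label{thm:jac}
Let $\kA\in\bmo$.
\begin{enumerate}
\item If $S$ is a martingale satisfying $(\mathrm R_1)$, then for each $\xi\in\linf$ equation \eqref{lin} has a solution in $\sinf\times\bmo$ with $Y_t=S_t^{-1}\bE_t[S_T\xi]$.
\item If all the $A_l$ are lower triangular, then $S$ is a martingale satisfying $(\mathrm R_p)$ for some $p>1$.
\end{enumerate}
\end{theorem}

In case (1) there is no other bounded solution, because $SY$ is then a local martingale of class (D).

\subsubsection{Diophantine sets}

A set is \emph{recursively enumerable} if some program lists its elements. We use the theorem of Davis, Putnam, Robinson and Matiyasevich.

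\begin{theorem}[\cite{Mat70,Dav73}]\label{thm:dprm}
If $K\subset\N$ is recursively enumerable, there is a polynomial $P\in\Z[k,x_1,\dots,x_r]$ such that $k\in K$ if and only if $P(k,x)=0$ for some $x\in\N^r$.
\end{theorem}

\section{Structural Conditions}\label{sec:struct}

Our counterexamples are assembled from a sequence of processes with different time horizons. Fix a partition $(\Omega_i)_{i\ge1}$ of $\Omega$ into events of $\sF_{T/2}$ of positive probability. Suppose that $h^i$ is a bounded progressively measurable functional of a $d$-dimensional Brownian motion on $[0,t_i]$. Put $\mu_i=(2t_i/T)^{1/2}$ and $\kB^i_s=\mu_i(\kB_{T/2+s/\mu_i^2}-\kB_{T/2})$. The \emph{glued process} is
\[
h_t=1_{\{t>T/2\}}\sum_i1_{\Omega_i}\,\mu_i\,h^i_{\mu_i^2(t-T/2)}(\kB^i).
\]
On $\Omega_i$, the integrals $\int h\,d\kB$ and $\int|h|^2dt$ are time changes of the corresponding integrals of $h^i$. In particular, $h\in\bmo$ if the $h^i$ are bounded in $\bmo$.

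\begin{lemma}\label{lem:glue}
Let $\kA^i$ be bounded coefficients on $[0,t_i]$, with adjoint states $v^i$ such that $|v^i_0|=1$ and $\bE|v^i_{t_i}|\to\infty$. Let $\kA$ be the glued process. Then there is $\xi$ with $|\xi|\le1$ for which \eqref{lin} has no bounded solution.
\end{lemma}

\begin{proof}
For $t\in[T/2,T]$ put $\tilde v^i_t=v^i_{\mu_i^2(t-T/2)}(\kB^i)$. This process is independent of $\sF_{T/2}$, has a square-integrable supremum, and solves \eqref{adj} on $\Omega_i$. Let $\xi=\sum_i1_{\Omega_i}\tilde v^i_T/|\tilde v^i_T|$. If $Y$ is a bounded solution, then $1_{\Omega_i}\ip{\tilde v^i}{Y}$ is a martingale on $[T/2,T]$. Hence $\ip{v^i_0}{Y_{T/2}}=\bE|v^i_{t_i}|$ on $\Omega_i$ for every $i$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:cone}
Let $\sK\subset(\R^{n\times n})^d$ be nonempty and closed under multiplication by nonnegative scalars. The following are equivalent.
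\begin{enumerate}
\item For every $\sK$-valued $\kA\in\bmo$, $S$ is a martingale satisfying $(\mathrm R_p)$ for some $p>1$.
\item For every $\sK$-valued $\kA\in\bmo$ and every $\xi\in\linf$, equation \eqref{lin} has a bounded solution.
\item In some basis of $\R^n$, all components of all elements of $\sK$ are lower triangular.
\end{enumerate}
\end{theorem}

\begin{proof}
A constant change of basis conjugates $S$, so Theorem \ref{thm:jac} gives (3)$\Rightarrow$(1)$\Rightarrow$(2).

Suppose that (3) fails. Take a maximal chain of subspaces invariant under all $A_l^T$, $\kA\in\sK$. It has consecutive members $V_1\subset V_2$ with $\dim V_2/V_1\ge2$, and the induced operators on $V_2/V_1$ have no common eigenvector. We give this quotient its Euclidean norm and write $\bar v$ for the class of $v\in V_2$.

Choose $\kA^{(1)},\dots,\kA^{(m)}\in\sK$ with the same linear span as $\sK$. Solve \eqref{adj} with coefficient $\kA^{(j)}$ on $[j-1,j)$, starting from $v_0\in V_2$ with $\bar v_0\ne0$. Then $\bar v$ is a nonvanishing martingale, so $\bE|\bar v_m|\ge|\bar v_0|$. Equality would force $\bar v_m$, and therefore every $\bar v_t=\bE_t\bar v_m$, to lie on the line through $\bar v_0$. This would make $\bar v_0$ a common eigenvector. By compactness of the unit sphere, there is $\lambda>1$ such that $\bE|\bar v_m|\ge\lambda|\bar v_0|$ for all $v_0\in V_2$.

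Fix $p\in(1/\lambda,1)$. A \emph{round} consists of these $m$ steps followed by one unit of time with coefficient zero. We use the Brownian increment over that last unit to toss a coin with success probability $p$. Let $\kA^i$ perform rounds until the first failure or until $i$ rounds are complete, and vanish afterwards. From any stopping time the expected number of remaining rounds is at most $1+1/(1-p)$, so the $\kA^i$ are bounded in $\bmo$. For a unit vector $v_0\in V_2$ orthogonal to $V_1$, independence shows that the final adjoint state has expected norm at least $(p\lambda)^i$. The glued process is $\sK$-valued and in $\bmo$, so (2) fails by Lemma \ref{lem:glue}.
\end{proof}

\begin{remark}
The outer-product structures of \cite{Jac23} satisfy (3). Matrices $ab^T$ with $a$ fixed preserve every flag containing $\R a$, and those with $b$ fixed preserve every flag containing $b^\perp$. Linear changes of variables are applied to the corresponding quadratic systems in \cite{FHT25}.
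\end{remark}

\section{Sufficient Conditions for Existence and Nonexistence}\label{sec:cascade}

\subsection{Cascade systems}

Let $\sE$ be a finite-dimensional vector space, let $\Lambda:\sE\to\R^{d_1}$ be linear and injective, and let $L_1,\dots,L_{d_2}:\sE\to\R^{n\times n}$ be linear. Put $d=d_1+d_2$, and split $\kB=(W,W')$ and $z=(z',z'')\in\R^d$ accordingly. Define the linear map $z\mapsto\zeta(z)\in\sE$ by requiring that $\Lambda\zeta(z)$ be the orthogonal projection of $z'$ onto the range of $\Lambda$. Thus
\begin{equation}\label{proj}
|\Lambda\zeta(z)|\le|z'|,\qquad \zeta\big((\Lambda\zeta_0,0)\big)=\zeta_0\quad(\zeta_0\in\sE).
\end{equation}
Let $\kA(z)=(0,\dots,0,L_1(\zeta(z))^T,\dots,L_{d_2}(\zeta(z))^T)$, with $d_1$ zeros.

\begin{definition}
The \textbf{cascade driver} of $(\Lambda,L)$ is the element of $\sQ_{n+1,d}$ given by $f(z,\kZ)=(|z|^2,\kA(z)\kZ)$.
\end{definition}

The corresponding system, for $(X,Y)$ with values in $\R\times\R^n$, is
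\begin{equation}\label{casc}
X=\xi^0+\int_\cdot^T|z|^2dt-\int_\cdot^Tz\,d\kB,\qquad
Y=\xi+\int_\cdot^T\kA(z)\kZ\,dt-\int_\cdot^T\kZ\,d\kB .
\end{equation}
The first equation says that $e^{2X}$ is a local martingale. For $\xi^0\in\linf$ its only bounded solution is therefore $X_t=\frac12\log\bE_te^{2\xi^0}$, and
\begin{equation}\label{scalar}
\norm{X}_{\sinf}\le\norm{\xi^0}_{\linf},\qquad\norm{z}_{\bmo}^2\le2\norm{\xi^0}_{\linf}.
\end{equation}
With $\zeta=\zeta(z)$, the adjoint state of the second equation solves
\begin{equation}\label{state}
dv=\sum_{l=1}^{d_2}L_l(\zeta)v\,dW'^{\,l}.
\end{equation}

\subsection{A sufficient condition for existence and uniqueness}

\begin{proposition}\label{pro:exist}
Let $F$ be positively homogeneous of degree two, with locally Lipschitz gradient on $\R^n\setminus\{0\}$, and with $|v|^2\le F(v)\le2|v|^2$. Suppose that for almost every $v$ and all $\zeta\in\sE$,
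\begin{equation}\label{lyap}
\frac12\sum_l\ip{D^2F(v)L_l(\zeta)v}{L_l(\zeta)v}\le|\Lambda\zeta|^2F(v).
\end{equation}
Then, for every $\xi^0\in\linf$, the exponential of $\int\kA(z)\,d\kB$ is a martingale with
\[
\mathrm R_1(S)\le\sqrt2\,n\,e^{2\norm{\xi^0}_{\linf}},
\]
and the cascade driver is globally well-posed.
\end{proposition}

\begin{proof}
Fix a stopping time $\tau$ and a unit vector $v_0$. Put $v_t=(S_\tau^{-1}S_t)^Tv_0$ for $t\ge\tau$. This process solves \eqref{state} and does not vanish.

Suppose first that $F$ is smooth away from $0$, and put $\mu_l=\ip{\nabla F(v)}{L_lv}/(2F(v))$. By It\^o's formula, the drift of $e^XF(v)^{1/2}$ equals the process itself multiplied by
\begin{equation}\label{drift}
\frac1{4F(v)}\sum_l\ip{D^2F(v)L_lv}{L_lv}-\frac12|z'|^2-\frac12|z''-\mu|^2 .
\end{equation}
This is nonpositive by \eqref{proj} and \eqref{lyap}.

In general, let $F_\epsilon$ be a mollification of $F$ at scale $\epsilon$. Since $D^2F$ is locally bounded away from $0$, the function $F_\epsilon$ satisfies \eqref{lyap} up to an error $O(\epsilon|\zeta|^2)$, uniformly on compact subsets of $\R^n\setminus\{0\}$. Apply \eqref{drift} to $F_\epsilon$ until $|v|+|v|^{-1}+\int_\tau^\cdot|z|^2dt$ reaches a level $j$. Let $\epsilon\to0$, and then let $j\to\infty$ using Fatou's lemma. We obtain
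\[
\bE_\tau\big[e^{X_T}|v_T|\big]\le\sqrt2\,e^{X_\tau}.
\]
By \eqref{scalar}, $\bE_\tau|v_T|\le\sqrt2\,e^{2\norm{\xi^0}_{\linf}}$. Summing over an orthonormal basis of vectors $v_0$ gives the bound on $\mathrm R_1(S)$.

Now take $\tau=0$. The drift of $\log|v|$ is bounded by $C|z|^2$ and its diffusion coefficient by $C|z|$. So for every stopping time $\tau'$,
\[
\log|v_{\tau'}|\le\bE_{\tau'}\log|v_T|+C\norm{z}_{\bmo}^2\le\log\bE_{\tau'}|v_T|+C\norm{z}_{\bmo}^2 .
\]
Since $v_T$ is integrable, $v$ is of class (D). Hence $S$ is a martingale. Theorem \ref{thm:jac} now gives a unique bounded solution of \eqref{casc}, with $\kZ\in\bmo$ and $\norm{Y}_{\sinf}\le\mathrm R_1(S)\norm{\xi}_{\linf}$.
\end{proof}

\subsection{A sufficient condition for nonexistence}

\begin{proposition}\label{pro:nonexist}
Suppose there are a progressively measurable functional $\zeta$ of a $d$-dimensional Brownian motion on $[0,\infty)$ with $|\Lambda\zeta|=1$, a unit vector $v_0$, and constants $c,\lambda>0$, such that the solution of \eqref{state} satisfies
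\begin{equation}\label{growth}
|v_t|\ge c\,e^{(1/2+\lambda)t}\quad\text{a.s., for all }t\ge0 .
\end{equation}
Then the cascade driver is not globally solvable.
\end{proposition}

\begin{proof}
The process $X_t=\int_0^t\Lambda\zeta\,dW-t$ is a Brownian motion with drift $-1$. Choose $R$ so large that $b=\pi/(2R)$ satisfies $b^2<2\lambda$, and let $\tau$ be the exit time of $X$ from $(-R,R)$. The process $\exp(X_t+\frac12(1+b^2)t)\cos(bX_t)$, stopped at $\tau$, is a martingale which vanishes at $\tau$. Therefore $\bP[\tau>t]\ge e^{-R-(1+b^2)t/2}$, and
\[
\bE|v_{t\wedge\tau}|\ge c\,e^{-R}e^{(\lambda-b^2/2)t}\longrightarrow\infty .
\]
Let $z^i$ be the process $(\Lambda\zeta,0)1_{[0,\tau]}$ on $[0,i]$, and let $z$ be the glued process. Then $\int_0^\cdot z\,d\kB-\int_0^\cdot|z|^2dt$ is bounded by $R$. Let $\xi^0$ be its terminal value. By uniqueness for the scalar equation, every bounded solution of \eqref{casc} with this $\xi^0$ has this $z$. By linearity, $\kA(z)$ is the process glued from the $\kA(z^i)$. Lemma \ref{lem:glue} provides a bounded $\xi$ for which the second equation in \eqref{casc} has no bounded solution.
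\end{proof}

\begin{example}\label{ex:rot}
Take $\sE=\R$, $d_1=d_2=1$, $\Lambda\zeta=\zeta$ and $L_1(\zeta)=\mu\zeta\,\ii$, where $\ii$ is the rotation of $\R^2$ by a right angle. Then $d|v|^2=\mu^2\zeta^2|v|^2dt$. If $|\mu|\le1$, Proposition \ref{pro:exist} applies with $F=|v|^2$, although $\ii$ is not triangularizable over $\R$. If $|\mu|>1$, Proposition \ref{pro:nonexist} applies with $\zeta=1$.
\end{example}

\section{Switched Systems from Diophantine Equations}\label{sec:dioph}

In this section and the next we fix a recursively enumerable set $K$ and a polynomial $P$ as in Theorem \ref{thm:dprm}. Constants $C$ may depend on $P$, but not on the parameter $k$.

\begin{lemma}\label{lem:rich}
There is a function $g_k(t)$ of $k\in\R$ and $t=(t_0,\dots,t_r)$, of the form $G_0(k,t)+G_1(k,t)\sum_j\sin^2t_j$ with $G_0,G_1\in\Z[k,t]$, such that for $k\in\N$:
\begin{enumerate}
\item if $k\notin K$, then $g_k\ge2$ on $[0,\infty)^{r+1}$;
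\item if $k\in K$, then $0\le g_k(t^*)\le1/4$ for some $t^*\in[0,\infty)^{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\ge1$ bound the degree of $P$, and put $\tilde P(k,t)=t_0^DP(k,t_1/t_0,\dots,t_r/t_0)$. Choose $U\in\Z[k,t]$ with
\[
U(k,t)\ge6+6\sup_{|t'-t|\le1}|\nabla_t\tilde P(k,t')| .
\]
A large multiple of a large power of $1+k^2+|t|^2$ will do. Define
\[
g_k(t)=(t_0-3)^2+8\tilde P(k,t)^2+U(k,t)^2\sum_{j=0}^r\sin^2t_j .
\]
If $P(k,x)=0$ with $x\in\N^r$, then $g_k(\pi(1,x))=(\pi-3)^2$. This proves (2).

Suppose that $g_k(t)<2$ for some $t\in[0,\infty)^{r+1}$, and let $t'$ be a nearest point of $\pi\N^{r+1}$. Since $|t_j-t'_j|\le\frac\pi2|\sin t_j|$, we have $|t-t'|<3/U(k,t)\le1/2$. It follows that $|t'_0-3|<2$, so $t'=\pi(1,x)$ with $x\in\N^r$. Also $|\tilde P(k,t)|<1/2$, and the choice of $U$ gives $|\tilde P(k,t')|<1$. But $\tilde P(k,t')=\pi^DP(k,x)$ and $P(k,x)$ is an integer. Hence $P(k,x)=0$ and $k\in K$.
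\end{proof}

Let $\sV$ be the span of the functions $t^\alpha$, $t^\alpha\cos2t_j$ and $t^\alpha\sin2t_j$, where $|\alpha|$ is at most the larger of the degrees of $G_0$ and $G_1$. We declare these functions to be an orthonormal basis. The coordinates of $g_k\in\sV$ are polynomials in $k$ with rational coefficients. The derivatives $\partial_0,\dots,\partial_r$ act on $\sV$ by integer matrices and generate the translations.

We identify $\R\times\sV$ with $\R^m$. For $w=(s,g)\in\R^m$ put
\[
s(w)=s,\qquad h(w)=g(0),\qquad\rho(w)=s(w)^2-h(w)^2-|w|^4 .
\]
Fix an integer $\kappa\ge2\max\{1,\norm{\partial_0},\dots,\norm{\partial_r}\}$, and let
\[
e_k=\frac{(1,g_k)}{2(1+|g_k|^2)},\qquad\text{so that}\quad|e_k|\le\frac12,\quad|e_k|^2=\frac{s(e_k)}2 .
\]
The switched system has the set of modes $J=\{0,\dots,r,\load,\test\}$ and the affine vector fields
\[
b_j(w)=(0,\partial_jg)-\kappa w\quad(0\le j\le r),\qquad b_\load(w)=e_k-w,\qquad b_\test(w)=-w .
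\]
Each of their forward flows preserves the closed unit ball, and
\begin{equation}\label{mono}
\ip{b_j(w)-b_j(w')}{w-w'}\le-|w-w'|^2\qquad(j\in J).
\end{equation}

\begin{lemma}\label{lem:yes}
If $k\in K$, there are $\rho_0>0$ and a periodic, piecewise constant signal $j(\cdot)$, spending positive time in the mode $\test$, with the following property. The solution of $\dot w=b_{j(t)}(w)$, $w(0)=0$, satisfies $\rho(w(t))\ge\rho_0$ whenever $j(t)=\test$.
\end{lemma}

\begin{proof}
Take $t^*$ from Lemma \ref{lem:rich} and put $\bar t=\sum_jt^*_j$. Start at $e_k$ and run mode $j$ for time $t^*_j$, for $j=0,\dots,r$. We arrive at
\[
w^*=s^*\big(1,g_k(t^*+\cdot)\big),\qquad s^*=e^{-\kappa\bar t}s(e_k)>0 .
\]
These flows contract the norm at rate at least $\kappa/2$. Hence $|w^*|^2\le e^{-\kappa\bar t}|e_k|^2=s^*/2$. Since $|h(w^*)|\le s^*/4$, we get $\rho(w^*)>0$.

By continuity there are a neighborhood $O$ of $e_k$ and constants $t',\rho_0>0$ such that, if the same modes are run from any point of $O$, then $\rho\ge\rho_0$ during a subsequent test of length $t'$. Running $\load$ for a long enough fixed time maps the unit ball into $O$. One period consists of this loading step, the modes $0,\dots,r$, and the test.
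\end{proof}

\begin{lemma}\label{lem:no}
There are functions $\Psi:\R^m\to[0,9]$ and $\beta:\R^m\to[0,\infty)$, independent of $k$, such that $\nabla\Psi$ is Lipschitz, $\beta(w)=0$ for $|w|\ge4$, and
\begin{equation}\label{psi1}
|\nabla\Psi|^2\le4\beta,\qquad|s(w)|\le\tfrac12\max\{|h(w)|,|w|^2\}+C\sqrt{\beta(w)} .
\end{equation}
Moreover, if $k\in\N\setminus K$, then
\begin{equation}\label{psi2}
\ip{\nabla\Psi}{b_j}\le-2\beta\qquad(j\in J).
\end{equation}
\end{lemma}

\begin{proof}
Consider the compact convex set
\[
\sR=\big\{w=(s,g):\ |w|\le1,\ s\ge0,\ g\ge2s\text{ on }[0,\infty)^{r+1}\big\},
\]
which contains $0$. Let $w'$ be the point of $\sR$ nearest to $w$, and let $\Delta=|w-w'|$. Choose a smooth $\chi$ with $0\le\chi'\le1$ which equals the identity on $[0,4]$ and is constant on $[9,\infty)$. Put
\[
\Psi=\chi(\Delta^2),\qquad\beta=\chi'(\Delta^2)\Delta^2 .
\]
Then $\nabla\Psi=2\chi'(\Delta^2)(w-w')$ is Lipschitz and $|\nabla\Psi|^2\le4\beta$. If $|w|\ge4$, then $\Delta\ge3$ and $\beta=0$.

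For $|w|\ge2$ we have $|s(w)|\le|w|^2/2$. For $|w|\le2$ we have $\beta=\Delta^2$, and $0\le s(w')\le h(w')/2$ gives $|s(w)|\le|h(w)|/2+C\Delta$. This proves \eqref{psi1}.

Let $k\notin K$. Then $e_k\in\sR$ by Lemma \ref{lem:rich}, so the flow of $b_\load$ preserves $\sR$ by convexity. The other flows preserve $\sR$ because they translate $g$ in nonnegative directions, multiply by positive scalars, and do not increase the norm. Consequently $\ip{w-w'}{b_j(w')}\le0$ for all $j$. By \eqref{mono}, $\ip{w-w'}{b_j(w)}\le-\Delta^2$, which gives \eqref{psi2}.
\end{proof}

\section{Stochastic Exponentials from Switched Systems}\label{sec:sim}

\subsection{The construction}

\subsubsection{The state}

Put $N=m+1$ and $n=2N$, and identify $\R^n$ with $\C^N$. Let $\ii$ denote multiplication by the imaginary unit, and let $\Pi_0,\dots,\Pi_m$ be the projections onto the complex coordinates. All inner products and tensor products are real. For $v\ne0$ define
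\[
p_a=\frac{|\Pi_av|^2}{|v|^2}\quad(0\le a\le m),\qquad
w_a=8N^2\Big(p_a-\frac1N\Big)\quad(1\le a\le m),\qquad
\theta=\prod_{a=0}^mp_a .
\]
The vectors $p$ and $w\in\R^m$ determine each other. If $|w|\le4$, then every $p_a$ is at least $1/(2N)$, so $\theta\ge\theta_0=(2N)^{-N}$.

Write $b_j^1,\dots,b_j^m$ for the components of $b_j$, put $b_j^0=-\sum_{a\ge1}b_j^a$, and define $\varphi_j=(\varphi_{j,0},\dots,\varphi_{j,m})$ by
\[
\varphi_{j,a}=\frac{b_j^a(w)}{16N^2}\prod_{a'\ne a}p_{a'} .
\]
At a unit vector $u$ we have
\begin{equation}\label{phi}
\sum_ap_a\varphi_{j,a}=0,\qquad Dw(u)\Big[\sum_a\varphi_{j,a}\Pi_au\Big]=\theta\,b_j(w).
\end{equation}
For the second identity, note that by the first one the derivative of $p_a$ in the stated direction is $2p_a\varphi_{j,a}$.

\subsubsection{The noise}

Let $\ell=2N+2$. For each mode $j$ we use two families of vector fields on the unit sphere:
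\[
y_{j,a}(u)=\ii\big(\Pi_au+\varphi_{j,a}u\big)\quad(0\le a\le m),\qquad
y_{j,I}(u)=u_{i_1}\cdots u_{i_{\ell-2}}\,\ii u .
\]
Here $I=(i_1,\dots,i_{\ell-2})$ ranges over $\{1,\dots,n\}^{\ell-2}$, and the $u_i$ are the real coordinates of $u$. The index $\nu$ will run through both families. Each field has the form $y_{j,\nu}=\ii\sum_a\alpha_{j,\nu,a}\Pi_au$ with real coefficients $\alpha_{j,\nu,a}(u)$, and
\begin{equation}\label{alpha}
\sum_\nu\alpha_{j,\nu,a}^2=2+|\varphi_j|^2+2\varphi_{j,a}.
\end{equation}
Indeed, the first family contributes $1+2\varphi_{j,a}+|\varphi_j|^2$ and the second contributes $1$.

Let $E$ be the space of symmetric $\ell$-tensors on $\R^n$, with the usual Euclidean norm. On the unit sphere, an even polynomial of degree at most $\ell$ agrees with a unique homogeneous polynomial of degree $\ell$. It is therefore the value at $u^{\otimes\ell}$ of a unique linear function on $E$. Since $\varphi_{j,a}$ is even of degree at most $2N$ on the sphere, we may define linear maps $L_{j,\nu}:E\to\R^{n\times n}$ and $\sigma_1,\sigma_2,\sigma_3:E\to\R$ by
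\[
L_{j,\nu}(u^{\otimes\ell})=y_{j,\nu}(u)\,u^T,\qquad
(\sigma_1,\sigma_2,\sigma_3)(u^{\otimes\ell})=\big(s(w),h(w),|w|^2\big)\qquad(|u|=1).
\]
With $\norm{\cdot}_2$ denoting the Hilbert--Schmidt norm, put $q_j(\zeta)=\sum_\nu\norm{L_{j,\nu}(\zeta)}_2^2$.

For $\zeta\in E$ and a unit vector $u$ we write
\[
c=\ip{\zeta}{u^{\otimes\ell}},\qquad\delta=|\zeta-c\,u^{\otimes\ell}| .
\]
Thus $\delta$ measures how inaccurately the control $\zeta$ reports the direction $u$. The second family of fields is included to make this error costly.

\begin{lemma}\label{lem:track}
For all $j\in J$, $\zeta\in E$ and unit vectors $u$, we have $q_j(\zeta)\ge|\zeta|^2$ and
\[
\sum_\nu|L_{j,\nu}(\zeta)u|^2\le q_j(\zeta)-\delta^2/\ell .
\]
\end{lemma}

\begin{proof}
We have $L_{j,I}(\zeta)=\ii\,\zeta_{I,\cdot,\cdot}$, where $\zeta_{I,\cdot,\cdot}$ is the matrix obtained by fixing the first $\ell-2$ indices. This gives the first inequality. Let $Q_i$ be the projection on $\ell$-tensors which applies $uu^T$ in the $i$th slot. Then
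\[
q_j(\zeta)-\sum_\nu|L_{j,\nu}(\zeta)u|^2=\sum_\nu\norm{L_{j,\nu}(\zeta)-L_{j,\nu}(\zeta)uu^T}_2^2\ge|\zeta-Q_\ell\zeta|^2 .
\]
The $Q_i$ are commuting orthogonal projections and $Q_1\cdots Q_\ell\zeta=c\,u^{\otimes\ell}$. Hence $\delta^2\le\sum_i|\zeta-Q_i\zeta|^2$. The terms of this sum are equal, because $\zeta$ is symmetric.
\end{proof}

\subsubsection{The driver}

Fix $\gamma>0$. Let $\sE=E^J$, with elements $\zeta=(\zeta^j)_{j\in J}$. The list $L_1,\dots,L_{d_2}$ consists of all the matrices $L_{j,\nu}(\zeta^j)$, together with the single matrix $\gamma\,\sigma_1(\zeta^\test)\,\ii$. The vector $\Lambda\zeta$ lists all entries of all the $L_{j,\nu}(\zeta^j)$, followed by $\gamma\sigma_2(\zeta^\test)$ and $\gamma\sigma_3(\zeta^\test)$. Thus
\begin{equation}\label{lambda}
|\Lambda\zeta|^2=\sum_jq_j(\zeta^j)+\gamma^2\big(\sigma_2(\zeta^\test)^2+\sigma_3(\zeta^\test)^2\big),
\end{equation}
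and $\Lambda$ is injective by Lemma \ref{lem:track}. We denote the resulting cascade driver by $f_{k,\gamma}$.

The parameter $k$ enters only through $e_k$, on which the maps $L_{j,\nu}$ depend affinely. As $|e_k|\le1/2$, these maps are bounded uniformly in $k$.

\subsection{Existence and uniqueness when $k\notin K$}

\begin{proposition}\label{pro:no}
There is $\gamma_0>0$ such that $f_{k,\gamma}$ is globally well-posed for all $k\in\N\setminus K$ and all $0<\gamma\le\gamma_0$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{pro:exist} with
\[
F(v)=|v|^2\big(1+\eta\psi(v)\big),\qquad\psi(v)=\Psi(w(v)),
\]
where $\eta\in(0,1/9]$ will be chosen below. The constants $C$ in this proof do not depend on $\eta$ or $\gamma$. By homogeneity, it is enough to verify \eqref{lyap} at each unit vector $u$ where $\nabla\psi$ is differentiable. There
\[
\tfrac12D^2F(u)=(1+\eta\psi)I+\eta H,\qquad H=u\nabla\psi^T+\nabla\psi\,u^T+\tfrac12D^2\psi .
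\]
By Lemma \ref{lem:no}, $|H|\le C$ and $|\nabla\psi|\le C\sqrt\beta$, where $\beta=\beta(w(u))$. Let $c_j,\delta_j$ be the numbers $c,\delta$ associated with $\zeta^j$ and $u$.

\emph{Step 1: the terms involving $H$.} The function $\psi$ is invariant under the rotations $e^{t\ii\Pi_a}$. Differentiating this invariance, and the resulting identity for $\nabla\psi$, gives
\[
\ip{\nabla\psi}{\ii\Pi_au}=0,\qquad D^2\psi\;\ii\Pi_au=\ii\Pi_a\nabla\psi .
\]
So for any $y=\ii\sum_a\alpha_a\Pi_au$ with real $\alpha_a$,
\begin{equation}\label{H}
Hy=\tfrac12\,\ii\sum_a\alpha_a\Pi_a\nabla\psi,\qquad
\ip{Hy}{y}=\tfrac12\sum_a\alpha_a^2\ip{\nabla\psi}{\Pi_au}.
\end{equation}
Since $\psi$ is homogeneous of degree zero, $\ip{\nabla\psi}{u}=0$, and thus $\ip{H\ii u}{\ii u}=0$. For the same reason, \eqref{alpha}, \eqref{phi} and \eqref{psi2} yield
\[
\sum_\nu\ip{Hy_{j,\nu}}{y_{j,\nu}}=\sum_a\varphi_{j,a}\ip{\nabla\psi}{\Pi_au}=\theta\ip{\nabla\Psi}{b_j}\le-2\theta_0\beta .
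\]
In the last step we used that $\theta\ge\theta_0$ wherever $\beta\ne0$. Next, $|L_{j,\nu}(\zeta^j)u-c_jy_{j,\nu}|\le C\delta_j$, and $|Hy_{j,\nu}|\le C\sqrt\beta$ by \eqref{H}. Therefore
\begin{equation}\label{step1}
\begin{aligned}
\sum_\nu\ip{HL_{j,\nu}(\zeta^j)u}{L_{j,\nu}(\zeta^j)u}
&\le-2\theta_0c_j^2\beta+C|c_j|\sqrt\beta\,\delta_j+C\delta_j^2\\
&\le-\theta_0c_j^2\beta+C\delta_j^2 .
\end{aligned}
\end{equation}

\emph{Step 2: the test.} Write $\sigma_i=\sigma_i(\zeta^\test)$. The vector $(\sigma_1,\sigma_2,\sigma_3)$ is within $C\delta_\test$ of $c_\test(s(w),h(w),|w|^2)$. Multiplying the second inequality of \eqref{psi1} by $|c_\test|$, we find
\[
|\sigma_1|\le\tfrac12\max\{|\sigma_2|,|\sigma_3|\}+C\big(|c_\test|\sqrt\beta+\delta_\test\big).
\]
Squaring gives
\begin{equation}\label{step2}
\sigma_1^2-\sigma_2^2-\sigma_3^2\le C\big(c_\test^2\beta+\delta_\test^2\big).
\end{equation}

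\emph{Step 3: conclusion.} By \eqref{lambda} and $\ip{H\ii u}{\ii u}=0$, the left side of \eqref{lyap} minus the right side equals
\begin{multline*}
(1+\eta\psi)\Big[\sum_j\Big(\sum_\nu|L_{j,\nu}(\zeta^j)u|^2-q_j(\zeta^j)\Big)+\gamma^2(\sigma_1^2-\sigma_2^2-\sigma_3^2)\Big]\\
+\eta\sum_{j,\nu}\ip{HL_{j,\nu}(\zeta^j)u}{L_{j,\nu}(\zeta^j)u}.
\end{multline*}
We have $1\le1+\eta\psi\le2$. By Lemma \ref{lem:track}, \eqref{step1} and \eqref{step2}, this expression is at most
\[
\Big(-\frac1\ell+C\eta+C\gamma^2\Big)\sum_j\delta_j^2+\big(-\eta\theta_0+C\gamma^2\big)\beta\sum_jc_j^2 .
\]
Choose $\eta$ with $C\eta\le1/(2\ell)$, and then $\gamma_0$ with $C\gamma_0^2\le\min\{1/(2\ell),\eta\theta_0\}$. Neither choice depends on $k$, and \eqref{lyap} follows.
\end{proof}

\subsection{Nonexistence when $k\in K$}

\begin{proposition}\label{pro:yes}
If $k\in K$ and $\gamma>0$, then $f_{k,\gamma}$ is not globally solvable.
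\end{proposition}

\begin{proof}
Let $j(t)$ be a deterministic piecewise constant signal, to be chosen. While $j(t)=j$, we use the feedback control
\[
\zeta^j=c_j(w)\,u^{\otimes\ell},\qquad\zeta^{j'}=0\quad(j'\ne j),
\]
where $u=v/|v|$, $w=w(v)$, and
\[
c_j(w)=\Big(2+|\varphi_j|^2+\gamma^21_{\{j=\test\}}\big(h(w)^2+|w|^4\big)\Big)^{-1/2}.
\]
The functions $c_j$ lie between two positive constants. By \eqref{alpha} and \eqref{phi}, $q_j(u^{\otimes\ell})=\sum_\nu|y_{j,\nu}|^2=2+|\varphi_j|^2$. Hence $|\Lambda\zeta|=1$.

With this feedback the coefficients of \eqref{state} are smooth away from $0$ and positively homogeneous of degree one. They are therefore Lipschitz, and there is a nonvanishing strong solution. We start it at a unit vector $v_0$ with $w(v_0)=0$.

Every noise vector has the form $\ii\sum_a\alpha_a\Pi_av$, so $|\Pi_av|^2$ has no martingale part. By It\^o's formula and \eqref{alpha},
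\begin{align*}
\frac d{dt}|\Pi_av|^2
&=c_j^2\Big(2+|\varphi_j|^2+2\varphi_{j,a}+\gamma^21_{\{j=\test\}}s(w)^2\Big)|\Pi_av|^2\\
&=\Big(1+2c_j^2\varphi_{j,a}+\gamma^2c_j^21_{\{j=\test\}}\rho(w)\Big)|\Pi_av|^2 .
\end{align*}
Using \eqref{phi}, we obtain the deterministic equations
\begin{equation}\label{ode}
\dot w=c_j^2\,\theta\,b_j(w),\qquad
\frac d{dt}\log|v|^2=1+\gamma^2c_j^21_{\{j=\test\}}\rho(w).
\end{equation}
The first is the switched system of Section \ref{sec:dioph}, run at speed $c_j^2\theta$. On the unit ball this speed lies between two positive constants. Take $j(\cdot)$ to be the corresponding time change of the signal in Lemma \ref{lem:yes}. Then $\rho(w)\ge\rho_0$ during every test, and the time spent testing before $t$ grows at least linearly as $t\to\infty$. The second equation in \eqref{ode} now gives \eqref{growth} for some $c,\lambda>0$. We conclude by Proposition \ref{pro:nonexist}.
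\end{proof}

\section{Application to Quadratic BSDE Systems}\label{sec:main}

From here on, $n$ again denotes the total number of equations.

\begin{theorem}\label{thm:main}
Let $K\subset\N$ be recursively enumerable. There are $n_0$ and $d_0$ such that, for all $n\ge n_0$ and $d\ge d_0$, there is a family $f_k\in\sQ_{n,d}$ whose coefficients belong to $\Z[k]$ and which has the following properties for every $T>0$.
\begin{enumerate}
\item If $k\in\N\setminus K$, then $f_k$ is globally well-posed.
\item If $k\in K$, then there is $\xi\in\linf$ for which \eqref{bsde} with driver $f_k$ has no bounded solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a rational $\gamma\in(0,\gamma_0]$. By Propositions \ref{pro:no} and \ref{pro:yes}, the drivers $f_{k,\gamma}$ satisfy (1) and (2). Their dimensions $n_0=2N+1$ and $d_0=d_1+d_2$ do not depend on $k$.

The construction makes sense for all real $k$, and the coordinates of $e_k$ are rational functions over $\mathbb Q$ without real poles. In a rational basis of $\sE$, the same holds for the matrices of $\Lambda$ and of the $L_l$. Since $\Lambda$ is injective for every real $k$, it also holds for the map $\zeta(z)=(\Lambda^T\Lambda)^{-1}\Lambda^Tz'$. The coefficients of $f_{k,\gamma}$ therefore have a common denominator $\mu\in\Z[k]$ without real zeros, chosen so that $f_k=\mu(k)f_{k,\gamma}$ has coefficients in $\Z[k]$. Multiplication by $\mu(k)\ne0$ preserves (1) and (2).

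To increase $d$, append zero matrices to the list $L_l$. To increase $n$, append equations with driver zero.
\end{proof}

We call $f\in\sQ_{n,d}$ an \emph{integer driver} if its coefficients are integers.

\begin{corollary}\label{cor:main}
There are $n_0$ and $d_0$ such that the following hold whenever $n\ge n_0$ and $d\ge d_0$. Let $\mathcal G\subset\sQ_{n,d}$ be any set which contains all globally well-posed drivers and consists of globally solvable drivers.
\begin{enumerate}
\item The set of integer drivers in $\mathcal G$ is not recursively enumerable. In particular, global solvability and global well-posedness are undecidable.
\item The set $\mathcal G$ is not semialgebraic, and is not definable in any o-minimal expansion of the real field.
\item For every consistent, recursively axiomatized extension $\mathsf T$ of \textup{ZFC}, there is a globally well-posed integer driver in $\sQ_{n,d}$ whose global solvability is not provable in $\mathsf T$.
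\item One can construct an integer driver in $\sQ_{n,d}$ whose global solvability is equivalent to the Riemann hypothesis.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the set $K$ of codes of programs which halt on empty input. Then $\{k\in\N:f_k\in\mathcal G\}=\N\setminus K$. This set is not recursively enumerable, and $k\mapsto f_k$ is computable. This proves (1).

If $\mathcal G$ were definable in an o-minimal structure, then $\{k\in\R:f_k\in\mathcal G\}$ would be a finite union of points and intervals. Its intersection with $\N$ would be finite or cofinite, which $\N\setminus K$ is not. This proves (2).

For (3), let $k$ be the code of a program which searches for a contradiction in $\mathsf T$. Since $\mathsf T$ is consistent, $f_k$ is globally well-posed. The equivalence \eqref{equiv} is a theorem of ZFC, so a proof in $\mathsf T$ that $f_k$ is globally solvable would give a proof in $\mathsf T$ of the consistency of $\mathsf T$. G\"odel's second incompleteness theorem rules this out.

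Finally, there is an explicit program which halts if and only if the Riemann hypothesis is false \cite{DMR76}. Its code gives (4).
\end{proof}

Many structural conditions assert the existence of finitely many real numbers satisfying a first-order formula over the real field. Examples are a change of basis making $f$ triangular, a positively spanning family of vectors with one-sided bounds, or a polynomial Lyapunov function. By Tarski's theorem, the integer drivers which satisfy some member of an effective list of such conditions form a recursively enumerable set. By part (1), no such list characterizes global solvability, even if it is infinite.

\begin{remark}\label{rmk:smooth}
If $\xi^0$ has a bounded Malliavin derivative, then $z$ is bounded by the Clark--Ocone formula, and every cascade system is solvable. So Theorem \ref{thm:main} does not concern this class of terminal conditions. However, the terminal condition in part (2) can be taken continuous on path space, with Malliavin derivatives of all orders in every $L^p$, $p<\infty$.

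To see this, transfer each control $z^i$ from the proof of Proposition \ref{pro:nonexist} to $[T/2,T]$. Approximate its scalar terminal value in $L^2$ by smooth cylindrical functions of the increments after $T/2$, bounded by $R$ and with bounded derivatives. By the Cole--Hopf formula, the corresponding bounded controls converge in $L^2(dt)$ in probability. The adjoint states then converge in probability, so by Fatou's lemma their expected terminal norms are unbounded as $i$ varies. Now approximate $v_T/|v_T|$ by smooth cylindrical functions in the same way. This gives uniformly bounded smooth data $\Xi^i$ for the whole system whose unique bounded solutions satisfy $|Y_{T/2}|\to\infty$. Let $\phi:\R\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $0$. If $x_i\to\infty$ fast enough, then $\sum_i\phi(B^1_{T/2}-x_i)\,\Xi^i$ has the stated regularity and admits no bounded solution.
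\end{remark}

\begin{thebibliography}{OPSW19}

\bibitem[Arn70]{Arn70} V.~I. Arnold, \emph{Algebraic unsolvability of the problem of Lyapunov stability and the problem of topological classification of singular points of an analytic system of differential equations}, Funct. Anal. Appl. \textbf{4} (1970), 173--180.

\bibitem[BT00]{BT00} V.~D. Blondel and J.~N. Tsitsiklis, \emph{The boundedness of all products of a pair of matrices is undecidable}, Systems Control Lett. \textbf{41} (2000), 135--140.

\bibitem[CN15]{CN15} P.~Cheridito and K.~Nam, \emph{Multidimensional quadratic and subquadratic BSDEs with special structure}, Stochastics \textbf{87} (2015), 871--884.

\bibitem[Dav73]{Dav73} M.~Davis, \emph{Hilbert's tenth problem is unsolvable}, Amer. Math. Monthly \textbf{80} (1973), 233--269.

\bibitem[DMR76]{DMR76} M.~Davis, Yu.~Matiyasevich, and J.~Robinson, \emph{Hilbert's tenth problem. Diophantine equations: positive aspects of a negative solution}, Proc. Sympos. Pure Math. \textbf{28} (1976), 323--378.

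\bibitem[DT10]{DT10} F.~Delbaen and S.~Tang, \emph{Harmonic analysis of stochastic equations and backward stochastic differential equations}, Probab. Theory Related Fields \textbf{146} (2010), 291--336.

\bibitem[\'Eme84]{Eme84} M.~\'Emery, \emph{Sur l'exponentielle d'une martingale de BMO}, S\'eminaire de Probabilit\'es XVIII, Lecture Notes in Math., vol. 1059, Springer, 1984.

\bibitem[FdR11]{FdR11} C.~Frei and G.~dos Reis, \emph{A financial market with interacting investors: does an equilibrium exist?}, Math. Financ. Econ. \textbf{4} (2011), 161--182.

\bibitem[FHT25]{FHT25} S.~Fan, Y.~Hu, and S.~Tang, \emph{Multi-dimensional non-Markovian backward stochastic differential equations of interactively quadratic generators}, Electron. J. Probab. \textbf{30} (2025), 1--57.

\bibitem[FHT26]{FHT26} S.~Fan, Y.~Hu, and S.~Tang, \emph{Systems of quadratic BSDEs with unbounded terminal data}, arXiv:2611.29271.

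\bibitem[HR19]{HR19} J.~Harter and A.~Richou, \emph{A stability approach for solving multidimensional quadratic BSDEs}, Electron. J. Probab. \textbf{24} (2019), no.~4, 1--51.

\bibitem[HT16]{HT16} Y.~Hu and S.~Tang, \emph{Multi-dimensional backward stochastic differential equations of diagonally quadratic generators}, Stochastic Process. Appl. \textbf{126} (2016), 1066--1086.

\bibitem[Jac23]{Jac23} J.~Jackson, \emph{The reverse H\"older inequality for matrix-valued stochastic exponentials and applications to quadratic BSDE systems}, Stochastic Process. Appl. \textbf{160} (2023), 1--32; arXiv:2202.13886.

\bibitem[J\v{Z}22]{JZ22} J.~Jackson and G.~\v{Z}itkovi\'c, \emph{Existence and uniqueness for non-Markovian triangular quadratic BSDEs}, SIAM J. Control Optim. \textbf{60} (2022); arXiv:2101.12302.

\bibitem[Kob00]{Kob00} M.~Kobylanski, \emph{Backward stochastic differential equations and partial differential equations with quadratic growth}, Ann. Probab. \textbf{28} (2000), 558--602.

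\bibitem[Koz90]{Koz90} V.~S. Kozyakin, \emph{Algebraic unsolvability of problem of absolute stability of desynchronized systems}, Autom. Remote Control \textbf{51} (1990), 754--759.

\bibitem[Lac03]{Lac03} M.~Laczkovich, \emph{The removal of $\pi$ from some undecidable problems involving elementary functions}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2235--2240.

\bibitem[Luo20]{Luo20} P.~Luo, \emph{A type of globally solvable BSDEs with triangularly quadratic generators}, Electron. J. Probab. \textbf{25} (2020).

\bibitem[Mat70]{Mat70} Yu.~Matiyasevich, \emph{Enumerable sets are Diophantine}, Soviet Math. Dokl. \textbf{11} (1970), 354--358.

\bibitem[OPSW19]{OPSW19} J.~Ouaknine, A.~Pouly, J.~Sousa-Pinto, and J.~Worrell, \emph{On the decidability of membership in matrix-exponential semigroups}, J. ACM \textbf{66} (2019); arXiv:1601.05002.

\bibitem[Pen99]{Pen99} S.~Peng, \emph{Open problems on backward stochastic differential equations}, Control of Distributed Parameter and Stochastic Systems, Kluwer, 1999, 265--273.

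\bibitem[Ric68]{Ric68} D.~Richardson, \emph{Some undecidable problems involving elementary functions of a real variable}, J. Symbolic Logic \textbf{33} (1968), 514--520.

\bibitem[Tev08]{Tev08} R.~Tevzadze, \emph{Solvability of backward stochastic differential equations with quadratic growth}, Stochastic Process. Appl. \textbf{118} (2008), 503--515.

\bibitem[USw26]{USw26} \emph{Uniform stability of continuous-time switched linear systems is undecidable}, preprint, arXiv:2612.44214.

\bibitem[Wan26]{Wan26} S.~Wang, \emph{Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game}, arXiv:2609.29762.

\bibitem[X\v{Z}18]{XZ18} H.~Xing and G.~\v{Z}itkovi\'c, \emph{A class of globally solvable Markovian quadratic BSDE systems and applications}, Ann. Probab. \textbf{46} (2018), 491--550.

\end{thebibliography}

\end{document}
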